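\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\title{On the binary systems of Prendiville: Bounds without $\epsilon$-loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\HH{\mathbf{H}}
\def\PP{\mathcal{P}}
\def\MM{\mathcal{M}}
\def\Ex{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
The partial derivatives of a non-degenerate binary form of degree at least three define a Diophantine system, of total degree $K$ say. We show that the number of its solutions in $2r$ points of an $N\times N$ box has exact order $N^{2r}+N^{4r-K}$ whenever $2r\neq K$. For cubic forms this covers every $r$, and removes the factor $N^{\epsilon}$ from a theorem of Guo.
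\end{abstract}

\maketitle

\section{Introduction}

Fix a form $\Phi\in \Z[t,s]$ of degree $k\ge 3$. We assume that it is non-degenerate, meaning that it is not a constant multiple of a power of a linear form. For $1\le j\le k$, let $\PP_j$ be the real span of the partial derivatives of $\Phi$ of order $k-j$, and put
\[
\PP=\PP_1\oplus\dots\oplus\PP_k,\qquad h_j=\dim \PP_j,\qquad K=\sum_{j=1}^k jh_j.
\]
Prendiville \cite{Pre} attached to $\Phi$ the system
\begin{equation}\label{system}
P(x_1)+\dots+P(x_r)=P(x_{r+1})+\dots+P(x_{2r})\qquad\text{for all }P\in\PP .
\end{equation}
Write $[N]=\{1,\dots,N\}$, and let $J_r(N)$ count the solutions with $x_1,\dots,x_{2r}\in[N]^2$. Our main result is

\begin{thm}\label{main}
Let $r\ge 1$ be an integer.
\begin{enumerate}
\item[(i)] If $2r<K$, then $N^{2r}\le J_r(N)\lesssim N^{2r}$.
\item[(ii)] If $2r>K$, then $J_r(N)=C N^{4r-K}+O(N^{4r-K-\kappa})$ for some $C,\kappa>0$.
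\item[(iii)] If $2r=K$, then $N^K\le J_r(N)\lesssim_\epsilon N^{K+\epsilon}$ for every $\epsilon>0$.
\end{enumerate}
In particular, for a cubic form we have $K=9$, and
\begin{equation}\label{cubic}
J_r(N)\asymp N^{2r}+N^{4r-9}\qquad\text{for every }r\ge 1.
\end{equation}
\end{thm}

The lower bounds in (i) and (iii) count diagonal solutions. The upper bounds come from a discrete restriction estimate. Let $\PP(\Z)$ be the lattice of elements of $\PP$ with integer coefficients, and let $\mu$ be the Haar probability measure on the torus $\T=\PP/\PP(\Z)$. For $a:[N]^2\to\C$, set
\[
\Ex a(P)=\sum_{x\in[N]^2}a(x)e(P(x)),\qquad P\in\T .
\]
By orthogonality, $J_r(N)=\|\Ex 1_{[N]^2}\|_{2r}^{2r}$. Hence (i) and (iii) are special cases of

\begin{thm}\label{restriction}
For $2\le p<K$ and every $a:[N]^2\to\C$,
\begin{equation}\label{restr}
\|\Ex a\|_{L^p(\T)}\lesssim_p N^{2(\frac12-\frac1p)}\|a\|_{\ell^p}.
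\end{equation}
For $p=K$ the same holds with an extra factor $C_\epsilon N^\epsilon$, for every $\epsilon>0$.
\end{thm}

The choice $a=1$ shows that \eqref{restr} is sharp up to a constant, and that it fails for $p>K$. Part (ii) of Theorem \ref{main} follows from the case $p=K$ by a routine use of the circle method. The substance of the paper is therefore the range below the critical exponent, which for cubic forms means $r\le 4$.\\

Parsell, Prendiville and Wooley \cite{PPW} obtained $J_r(N)\lesssim_\epsilon N^{4r-K+\epsilon}$ for $r\ge (k+1)\dim\PP$, and an asymptotic formula for larger $r$. Guo \cite{Guo} proved the upper bound in \eqref{cubic} with an extra factor $N^\epsilon$, using the decoupling method of Bourgain, Demeter and Guth \cite{BDG}. Building on work of Guo and Zhang \cite{GZ}, Guo and Zorin-Kranich \cite{GZK} treated the monomials $\Phi=t^{k_1}s^{k_2}$, with the same loss.

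Estimates with no loss below the critical exponent are recent. For the discrete parabola they were proved by Deng, Fan, Guo, Guo and Luo \cite{DFGGL}. See also Li and Yung \cite{LY}, and Du \cite{Du} for decoupling over the reals. These papers refine the high-low method of Guth, Maldague and Wang \cite{GMW}, and do not treat the systems \eqref{system}.

We have not been able to remove the $\epsilon$ in part (iii). This case does not occur when $K$ is odd. In degree two a loss at the critical exponent is necessary: for $\Phi=ts$ one has $K=4$ and $J_2(N)\asymp N^4\log N$.\\

Real coefficients are allowed in \cite{Guo}. The bound $J_r(N)\lesssim N^{2r}+N^{4r-K}$, for $2r\ne K$, extends to that setting. Indeed, for fixed $x_i$ the equations \eqref{system} are linear conditions on $\Phi$ with integer coefficients. So a solution for $\Phi$ is a solution for every form $\Psi$ in the smallest rational subspace containing $\Phi$. A generic integral $\Psi$ in this subspace has $h_j(\Psi)\ge h_j(\Phi)$ for all $j$, and we apply Theorem \ref{main} to $\Psi$. If $2r=K(\Psi)$, then $2r>K(\Phi)$, and part (iii) suffices.\\

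The proof has two stages. Sections \ref{sec-BL}--\ref{sec-iter} establish a decoupling inequality at $p=K$, with a small power loss. The scheme is that of \cite{BDG,Guo,GZ,GZK}, and the input particular to binary forms is Lemma \ref{growth}. We decompose into residue classes instead of squares, as in \cite{GLY,DFGGL}, because the pieces can then be truncated without error terms.

Section \ref{sec-sub} removes the loss. To estimate the set where an exponential sum exceeds $\lambda N$, we decouple only to a modulus that is a power of $\lambda$, so that the loss is a small power of $\lambda$. Each piece is then cut at a height slightly below $\lambda$. For the lower parts, the gap between $p$ and $K$ gives a power gain. The upper parts have small $L^2$ norm, and are handled in $L^4$, using the fact that the square function stays close to its mean. Truncation and variance bounds for square functions are ideas from \cite{GMW}; here they are needed at one scale only. Forms such as $t^2s$, for which the whole system is linear along a family of lines, require a further argument.\\

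{\bf Notation:} We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on $\Phi$, on the exponents $r$ and $p$, and on any subscripts. We put $e(z)=e^{2\pi i z}$, and $\E$ denotes an average. For $1\le m\le k$, let
\[
\PP_{\le m}=\bigoplus_{j\le m}\PP_j,\qquad n_m=\sum_{j\le m}h_j,\qquad K_m=\sum_{j\le m}jh_j,\qquad n=n_k .
\]
The lattices $\PP_j(\Z)$ and $\PP_{\le m}(\Z)$ are defined like $\PP(\Z)$. Their tensor products with a field $\K$ are written $\PP_j(\K)$ and $\PP_{\le m}(\K)$. The letter $q$ always denotes a prime.

\section{Transversality and Brascamp-Lieb inequalities}\label{sec-BL}

By Taylor's formula, the translation $P\mapsto P(y+\cdot)-P(y)$ is an automorphism of $\PP_{\le m}$. In a basis of $\PP_{\le m}(\Z)$, its matrix entries are integer polynomials in $y$ of degree less than $k$. Let $\pi^l_yP$ be the sum of the homogeneous parts of $P(y+\cdot)$ of degrees $1,\dots,l$. For $l\le m$ and $y\in\K^2$, this defines a surjection $\pi_y^l:\PP_{\le m}(\K)\to\PP_{\le l}(\K)$.

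\begin{prop}\label{transversality}
Let $q$ be large in terms of $\Phi$, let $1\le l\le m\le k$, and let $V$ be a subspace of $\PP_{\le m}(\F_q)$. Then
\[
\dim \pi^l_y(V)\ge \frac{n_l}{n_m}\dim V
\]
for all but at most $knq$ points $y\in\F_q^2$.
\end{prop}

The proof occupies the next two subsections.

\subsection{Derivatives of a space of binary forms}

We use a theorem of Sylvester \cite[Theorem 1.44]{IK}. The ideal of constant coefficient operators annihilating $\Phi$ is generated by two coprime forms in $\partial_t,\partial_s$, of degrees $d_1\le d_2$ with $d_1+d_2=k+2$. Consequently
\begin{equation}\label{hilbert}
h_j=\min(j+1,\ d_1,\ k+1-j),\qquad K=\tfrac12kd_1d_2 .
\end{equation}
Non-degeneracy says that $d_1\ge 2$. Thus $h_1=2$ and $h_2\ge 2$.

\begin{lem}\label{growth}
Let $\K$ have characteristic zero, and let $2\le j\le k$. If $W$ is a subspace of $\PP_j(\K)$ and $W'=\partial_tW+\partial_sW$, then
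\[
\frac{\dim W'}{h_{j-1}}\ge\frac{\dim W}{h_j}.
\]
\end{lem}

\begin{proof}
We may assume that $\K$ is algebraically closed and $W\ne0$. For $z\in\K^2\setminus\{0\}$, let $L_z$ be a non-zero linear form vanishing at $z$. On forms of degree $j$, the kernel of $\partial_z=z_1\partial_t+z_2\partial_s$ is spanned by $L_z^j$.

Suppose that $j<d_2$, so that $h_{j-1}\le h_j$ by \eqref{hilbert}. If some $L_z^j$ is not in $W$, then $\dim W'\ge\dim W$, which is enough. Otherwise $W$ contains all forms of degree $j$, and both ratios equal one.

Suppose that $j\ge d_2$, so that $h_{j-1}=h_j+1$. No $L_z^j$ lies in $\PP_j(\K)$, since the coefficient vector of $L_z$ would then be a common zero of the two generators. Hence $\partial_z:W\to W'$ is injective for every $z\neq0$. If the two dimensions were equal, the determinant of this map would be a form in $z$ of positive degree with no non-trivial zero. Therefore $\dim W'\ge\dim W+1$. Since $\dim W\le h_j$, the lemma follows.
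\end{proof}

\subsection{Proof of Proposition \ref{transversality}}

First let $V\subset\PP_{\le m}(\K)$ with $\K$ of characteristic zero. Treat $y=(y_1,y_2)$ as a pair of indeterminates, and define
\[
V_j=\{P\in V\otimes\K(y):\ (\partial^\alpha P)(y)=0\text{ for }1\le|\alpha|<j\}.
\]
Let $W_j\subset\PP_j(\K(y))$ consist of the degree $j$ parts of $P(y+\cdot)$ for $P\in V_j$. Then $W_j\cong V_j/V_{j+1}$, so the rank of $\pi_y^l$ on $V\otimes\K(y)$ is $\sum_{j\le l}\dim W_j$. For $l=m$ this sum equals $\dim V$.

We now differentiate in the base point, as in the theory of higher fundamental forms \cite{GH}. Let $j\ge2$ and $P\in V_j$. Let $\dot P\in V\otimes \K(y)$ be obtained by applying $\partial/\partial y_1$ to the coefficients of $P$. Differentiating the relations that define $V_j$ gives
\[
(\partial^\alpha\dot P)(y)=-(\partial^\alpha\partial_tP)(y),\qquad 1\le|\alpha|<j .
\]
Thus $\dot P\in V_{j-1}$, and the image of $\dot P$ in $W_{j-1}$ is $-\partial_t$ of the image of $P$ in $W_j$. So $\partial_tW_j\subset W_{j-1}$, and likewise $\partial_sW_j\subset W_{j-1}$. By Lemma \ref{growth}, the ratio $\dim W_j/h_j$ is non-increasing in $j$. Hence the rank of $\pi^l_y$ is at least $(n_l/n_m)\dim V$.

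We have shown that for every $V$, some minor of $\pi^l_y|_V$ of order $\lceil (n_l/n_m)\dim V\rceil$ is a non-zero polynomial in $y$. This is a first order statement about $\K$, true for all fields of characteristic zero. By the compactness theorem it holds in $\F_q$ for all large $q$. The minor has degree at most $kn$, so it has at most $knq$ zeros in $\F_q^2$. \qed

\subsection{A Brascamp-Lieb inequality over $\F_q$}

Given $0<\eta<1$, put
\begin{equation}\label{H}
\Lambda=\lceil kn^2/\eta\rceil,\qquad H=\Lambda q .
\end{equation}
We take $q\ge\Lambda$ large enough for Proposition \ref{transversality}.

\begin{lem}\label{BL}
Let $1\le l<m\le k$ and $\theta=n_m/(n_lH)$. Let $S\subset\F_q^2$ have $H$ elements. For $y\in S$, let $G_y\ge0$ be a function on $\PP_{\le m}(\F_q)$ that is invariant under $\ker\pi_y^l$. Then
\[
\E\prod_{y\in S}G_y^\theta\le q^\eta\prod_{y\in S}(\E G_y)^\theta .
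\]
\end{lem}

The point is that Brascamp-Lieb constants on finite groups are attained on subgroups, a result of Christ \cite{Chr}. We include a proof by the doubling argument of Geng and Nair \cite{GN}.

\begin{proof}
For a random element $Z$ of $\PP_{\le m}(\F_q)$, put
\[
\Delta(Z)=\HH(Z)-\theta\sum_{y\in S}\HH(\pi^l_yZ),
\]
where $\HH$ is Shannon entropy. Among the maximisers of $\Delta$, choose $Z$ of largest entropy, and let $Z'$ be an independent copy. By the chain rule, and since conditioning decreases entropy,
\begin{align*}
2\HH(Z)&=\HH(Z+Z')+\HH(Z\mid Z+Z'),\\
2\HH(\pi^l_yZ)&\ge \HH(\pi^l_y(Z+Z'))+\HH(\pi^l_yZ\mid Z+Z').
\end{align*}
Hence $2\max\Delta\le\Delta(Z+Z')+\max\Delta$. So $Z+Z'$ is a maximiser, and $\HH(Z+Z')\le\HH(Z)$. This forces $Z+Z'$ to be independent of $Z'$, so $Z$ is uniform on a coset of a subspace $V$. The exceptional points in Proposition \ref{transversality} form a fraction at most $\eta/n$ of $S$. Therefore
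\[
\max\Delta=\Big(\dim V-\frac{n_m}{n_l}\E_{y\in S}\dim\pi^l_y(V)\Big)\log q\le\eta\log q .
\]

Write $G_y=g_y\circ\pi_y^l$. We may assume that $\prod G_y^\theta$ is not identically zero. If $Z$ has law proportional to it, then Jensen's inequality gives
\begin{align*}
\log\sum\prod_yG_y^\theta&=\Delta(Z)+\theta\sum_y\big(\HH(\pi^l_yZ)+\E\log g_y(\pi_y^lZ)\big)\\
&\le\eta\log q+\theta\sum_y\log\sum g_y .
\end{align*}
Since $n_l\theta H=n_m$, the sums may be replaced by averages.
\end{proof}

\section{Rescaling and ball-inflation}\label{sec-resc}

A \emph{cell of level $b$} is a residue class $\tau=c+q^b\Z^2$. We identify the cells of level one with the points of $\F_q^2$. The map
\[
(\phi_{c,b}P)(x)=P(c+q^bx)-P(c)
\]
is a surjective endomorphism of $\T$. Its kernel $\Gamma_\tau$ does not depend on the choice of $c\in\tau$. It is the finite group generated by the polynomials
\begin{equation}\label{generators}
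q^{-jb}\big(Q(x-c)-Q(-c)\big),\qquad Q\in\PP_j(\Z),\quad 1\le j\le k .
\end{equation}
For $Q\in\Gamma_\tau$, the function $e(Q)$ is constant on $\tau$. We call a bounded Borel function $f$ on $\T$ \emph{adapted to $\tau$} if
\[
f(P+Q)=e(Q(c))f(P)\qquad\text{for all }P\in\T,\ Q\in\Gamma_\tau .
\]
For instance, $P\mapsto e(P(x))$ is adapted to every cell containing $x$. A function adapted to a subcell of $\tau$ is adapted to $\tau$. If $f$ is adapted to $\tau$, then $|f|$ is $\Gamma_\tau$-invariant, and so each truncation $f1_{\{|f|\le T\}}$ is adapted to $\tau$.

The role of balls is played by the finite subgroups
\[
B^m_i=q^{-i}\PP_{\le m}(\Z)/\PP_{\le m}(\Z)\subset\T .
\]
Let $D_m(b)$ be the least constant such that
\begin{equation}\label{dec}
\Big\|q^{-b}\sum_\tau f_\tau\Big\|_{L^{K_m}(\nu)}\le D_m(b)\Big(\E_\tau\|f_\tau\|_{L^{K_m}(\nu)}^{K_m}\Big)^{1/K_m}.
\end{equation}
Here $\tau$ runs over the $q^{2b}$ cells of level $b$, each $f_\tau$ is any function adapted to $\tau$, and $\nu$ is any $B^m_{mb}$-invariant Borel probability measure on $\T$. Clearly $1\le D_m(b)\le q^b$. Put
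\[
\gamma_m(q)=\limsup_{b\to\infty}b^{-1}\log_qD_m(b).
\]

\begin{thm}\label{decoupling}
For $1\le m\le k$, we have $\gamma_m(q)\to0$ as $q\to\infty$.
\end{thm}

On a coset of $B^1_b$, the functions $f_\tau$ are constant multiples of distinct characters. As $K_1=2$, this gives $D_1(b)=1$. The other cases are proved in Section \ref{sec-iter}, with the help of the following two lemmas.

\begin{lem}[Rescaling]\label{rescaling}
Let $\tau$ be a cell of level $b\le b'$. For each cell $\tau'\subset\tau$ of level $b'$, let $f_{\tau'}$ be adapted to $\tau'$. If $\nu$ is $B^m_{mb'}$-invariant, then
\[
\Big\|q^{b-b'}\sum_{\tau'\subset\tau}f_{\tau'}\Big\|_{L^{K_m}(\nu)}\le D_m(b'-b)\Big(\E_{\tau'\subset\tau}\|f_{\tau'}\|^{K_m}_{L^{K_m}(\nu)}\Big)^{1/K_m}.
\]
\end{lem}

\begin{proof}
Let $c\in\tau$ and $\phi=\phi_{c,b}$. We can write $f_{\tau'}(P)=e(P(c))g_{\tau'}(\phi P)$. The identity $\phi_{c+q^bc',b'}=\phi_{c',b'-b}\circ\phi$ shows that $g_{\tau'}$ is adapted to the cell $q^{-b}(\tau'-c)$. The map $\phi$ is a translation, which preserves each $B^m_i$, followed by multiplication by $q^{jb}$ on $\PP_j$. So $\phi(B^m_{mb'})\supset B^m_{m(b'-b)}$, and we may apply \eqref{dec} to the image of $\nu$ under $\phi$.
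\end{proof}

From here until the end of Section \ref{sec-iter}, fix $2\le m\le k$ and $\eta\in(0,1)$. Let $\Lambda,H$ be given by \eqref{H}, and write $\MM_ig(P)=\E_{Q\in B^m_i}\,g(P+Q)$.

\begin{lem}[Ball-inflation]\label{inflation}
Let $l,\theta,S$ be as in Lemma \ref{BL}, and let $b\ge1$. For $y\in S$, put $g_y=\E_{\tau\subset y}\,g_\tau$, where $\tau$ has level $b$ and $g_\tau\ge0$ is bounded and $\Gamma_\tau$-invariant. If $\nu$ is $B^m_{(l+1)b}$-invariant, then
\[
\int\prod_{y\in S}(\MM_{lb}g_y)^\theta\,d\nu\le q^{\eta b}\int\prod_{y\in S}(\MM_{(l+1)b}g_y)^\theta\,d\nu .
\]
\end{lem}

\begin{proof}
We go through the scales one at a time, as in \cite{Guth}. Let $lb\le i<(l+1)b$ and $P\in\T$. The function
\[
G_y(z)=\MM_ig_y(P+q^{-i-1}z),\qquad z\in\PP_{\le m}(\Z),
\]
depends only on $z$ modulo $q$. For any $c\in\tau\subset y$, the kernel of $\pi^l_y$ is spanned by the reductions of $Q(x-c)-Q(-c)$ with $Q\in\PP_j(\Z)$ and $l<j\le m$. After multiplication by $q^{-i-1}$ these polynomials lie in $\Gamma_\tau$, because $i+1\le jb$. So $G_y$ is invariant under $\ker\pi_y^l$, and Lemma \ref{BL} gives
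\[
\MM_{i+1}\Big(\prod_y(\MM_ig_y)^\theta\Big)\le q^\eta\prod_y(\MM_{i+1}g_y)^\theta .
\]
Integrate against $\nu$, and combine the $b$ resulting inequalities.
\end{proof}

\section{From linear to multilinear decoupling}

In this section and the next, $p=K_m$ and $D=D_m$. A \emph{datum of level $M\ge1$} consists of a $B^m_{mM}$-invariant probability measure $\nu$, and of functions $f_\omega$ adapted to the cells $\omega$ of level $M$, with $\E_\omega\|f_\omega\|^p_{L^p(\nu)}\le1$. For a cell $\tau$ of level $b\le M$, put $f_\tau=q^{b-M}\sum_{\omega\subset\tau}f_\omega$. By Lemma \ref{rescaling}, the average over cells of level $b$ satisfies
\begin{equation}\label{exit}
\E_\tau\|f_\tau\|^p_{L^p(\nu)}\le D(M-b)^p .
\end{equation}
Let $D^*(M)$ be the supremum of
\begin{equation}\label{multi}
\Big\|\prod_{y\in S}|f_y|^{1/H}\Big\|_{L^p(\nu)}
\end{equation}
over all data of level $M$ and all $S\subset\F_q^2$ with $|S|=H$. The next statement is a form of the Bourgain-Guth reduction \cite{BG}.

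\begin{prop}\label{BG}
There is a constant $C_q$ such that, for all $M\ge 1$,
\[
D(M)\le\Lambda D(M-1)+C_qD^*(M).
\]
\end{prop}

\begin{proof}
For $P\in\T$, let $S(P)$ consist of the $H$ points $y$ with the largest values of $|f_y(P)|$, ties being broken by a fixed ordering. Then
\[
\Big|q^{-1}\sum_yf_y(P)\Big|\le q^{-1}\Big|\sum_{y\in S(P)}f_y(P)\Big|+q\sum_{|S|=H}\prod_{y\in S}|f_y(P)|^{1/H}.
\]
The last term has norm at most $C_qD^*(M)$. On each coset of $B_1^1$, the numbers $|f_y|$ and the set $S=S(P)$ are constant, and the $f_y$ are orthogonal. So the average of $|\sum_{y\in S}f_y|^p$ over the coset is at most
\[
\Big(\sum_{y\in S}|f_y|\Big)^{p-2}\sum_{y\in S}|f_y|^2\le H^{p-2}\sum_{y\in S}|f_y|^p\le\Lambda^{p-2}q^p\,\E_{y\in\F_q^2}|f_y|^p .
\]
Integrate, and use \eqref{exit} with $b=1$.
\end{proof}

\section{The iteration}\label{sec-iter}

We prove Theorem \ref{decoupling} by induction on $m$. Take $q$ so large that, in addition to the earlier requirements, $q^\eta\ge2\Lambda$ and $\gamma_l(q)<\eta$ for all $l<m$. Suppose that $\eta\le\gamma<\gamma_m(q)$. We will show that $\gamma\le C\eta$, with $C$ depending only on $\Phi$. Since $\eta$ is arbitrary, this suffices.

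The sequence $D(M)q^{-\gamma M}$ is unbounded. So there is an infinite set $\mathcal N$ of integers $M\ge1$ for which
\[
D(M-b)\le q^{-\gamma b}D(M),\qquad 0\le b\le M .
\]
For $M\in\mathcal N$, Proposition \ref{BG} gives $D(M)\le2C_qD^*(M)$. For each such $M$, fix a datum and a set $S$ for which \eqref{multi} is at least $D(M)/(3C_q)$. For $2\le w\le p$, $1\le b\le M$ and $0\le i\le mM$, define
\[
A_w(b,i)=\Big\|\prod_{y\in S}\big(\E_{\tau\subset y}\,\MM_i|f_\tau|^w\big)^{1/(wH)}\Big\|_{L^p(\nu)},
\]
where $\tau$ has level $b$. By H\"older's inequality, $A_w$ is non-decreasing in $w$ and $\log A_w$ is convex in $1/w$. Moreover,
\begin{equation}\label{apriori}
(3C_q)^{-1}q^{-b-ni}D(M)\le A_w(b,i)\le q^{1-\gamma b}D(M).
\end{equation}
The lower bound holds because $|f_y|\le q^b\,\E_{\tau\subset y}|f_\tau|$ and $|B_i^m|\le q^{ni}$. For the upper bound, take $w=p$, and use H\"older's inequality and \eqref{exit} to get $A_p(b,i)\le qD(M-b)$.

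Put $p_l=pn_l/n_m$. Since $K_l/n_l$ increases strictly with $l$, we have $2\le K_l<p_l<p_{l+1}\le p$ for $l<m$. Let $b$ be a multiple of $m!$ with $2b\le M$. For $l<m$,
\begin{align}
A_{p_l}(b,lb)&\le q^{\eta b}A_{p_l}(b,(l+1)b),\label{step1}\\
A_{K_l}(b,(l+1)b)&\lesssim_{q,\eta}q^{\eta b}A_{K_l}\big(\tfrac{l+1}{l}b,(l+1)b\big).\label{step2}
\end{align}
The first line is Lemma \ref{inflation}. The second is Lemma \ref{rescaling} in degree $l$, applied to the uniform measure on each coset of $B^m_{(l+1)b}$.

For $l<m$, define $\alpha_l,\beta_l\in(0,1]$ by $\beta_1=1$ and
\[
\frac1{p_l}=\frac{\alpha_l}{p_{l+1}}+\frac{1-\alpha_l}{K_l}\quad(l\ge1),\qquad
\frac1{K_l}=\frac{\beta_l}{p_l}+\frac{1-\beta_l}{K_{l-1}}\quad(l\ge2).
\]
For $l\le m$, let
\[
X_l=\lim_{J\to\infty}\ \inf_{J!\,\mid\, b}\ \liminf_{M\in\mathcal N,\ M\to\infty}\ \frac1b\log_q\frac{D(M)}{A_{p_l}(b,lb)},
\]
and define $Y_l$ in the same way with $K_l$ in place of $p_l$. By \eqref{apriori}, these numbers are finite and $X_m\ge\gamma$. Note that if $J!$ divides $b$ and $J\ge m$, then $(J-m)!$ divides $(l+1)b/l$.

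Apply \eqref{step1}, then convexity with weight $\alpha_l$, then \eqref{step2}. This gives the first line below. Convexity with weight $\beta_l$, followed by \eqref{step2} for $l-1$, gives the second. For $1\le l<m$,
\begin{equation}\label{linear}
\begin{split}
X_l&\ge\alpha_lX_{l+1}+(1-\alpha_l)\tfrac{l+1}{l}Y_l-2\eta,\\
Y_l&\ge\beta_lX_l+(1-\beta_l)\tfrac{l}{l-1}Y_{l-1}-2\eta .
\end{split}
\end{equation}
When $l=1$ the term with $Y_0$ is absent, and the second line follows from $A_2\le A_{p_1}$.

We next solve the corresponding equations, with $\eta=0$. The functions
\[
\psi_l(w)=1+\frac{ln_l-K_l}{w}-\frac{ln_m}{p}
\]
are affine in $1/w$, and $\psi_1$ is constant. Put
\[
X_l^0=\psi_l(p_l)=1-\frac{K_l}{p_l},\qquad Y^0_l=\psi_l(K_l)=l\Big(\frac{n_l}{K_l}-\frac{n_m}{p}\Big).
\]
These numbers are positive for $l<m$, and $X_m^0=0$. From $\psi_{l+1}(w)-\psi_l(w)=n_l/w-n_m/p$ we get
\[
\psi_{l+1}(p_l)=X^0_l,\qquad\psi_{l+1}(K_l)=\tfrac{l+1}{l}Y_l^0 .
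\]
Hence $(X^0,Y^0)$ satisfies \eqref{linear} with equality and with $\eta=0$.

Let $\xi$ be the least of the ratios $X_l/X_l^0$ and $Y_l/Y^0_l$ with $l<m$. Then $X'=X-\xi X^0$ and $Y'=Y-\xi Y^0$ again satisfy \eqref{linear}, and $X_m'\ge\gamma$. The numbers $X_l',Y_l'$ with $l<m$ are non-negative, and one of them is zero. By the second line of \eqref{linear}, some $l<m$ has $X_l'\le2\eta/\beta_l$. The first line gives $X'_{j+1}\le(X_j'+2\eta)/\alpha_j$ for $l\le j<m$. Thus $\gamma\le X_m'\le C\eta$, and Theorem \ref{decoupling} is proved.

\section{Below the critical exponent}\label{sec-sub}

We now prove Theorem \ref{restriction}. All norms in this section are taken with respect to $\mu$. Once a prime $q$ is fixed, we may enlarge $N$ and assume that $N=q^M$. Each cell of level $M$ then contains one point of $[N]^2$, and \eqref{dec} gives
\begin{equation}\label{critical}
\|\Ex a\|_K\le D_k(M)N^{1-2/K}\|a\|_{\ell^K}.
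\end{equation}
With Theorem \ref{decoupling}, this settles the case $p=K$.

\begin{prop}\label{weak}
Let $2<p<K$. There is a prime $q$ with the following property. If $N$ is a power of $q$, and $A\subset[N]^2$ has density $\sigma=|A|/N^2$, then
\begin{equation}\label{weaktype}
\mu\{|\Ex 1_A|>\lambda N\}\lesssim\sigma\lambda^{-p}\qquad\text{for all }\lambda>0 .
\end{equation}
\end{prop}

Give $[N]^2$ the uniform probability measure. The proposition says that $N^{-1}\Ex$ is of restricted weak type $(p,p)$, uniformly in $N$. This operator is also an isometry on $L^2$. The Marcinkiewicz interpolation theorem \cite[Chapter V, \S3]{SW} then gives \eqref{restr} for all exponents in $[2,p)$. As $p<K$ is arbitrary, it remains to prove Proposition \ref{weak}.

\subsection{The quadratic equations}

Choose a two dimensional rational subspace $U\subset\PP_2$. Within the space of quadratic forms, $U$ is the kernel of an operator $\partial_z\partial_{z'}$, where $z,z'\ne0$ are defined over a number field of degree at most two. There are two cases.

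\smallskip
{\bf Case I: $z$ and $z'$ are independent.} Over that field, $U$ is spanned by $L_1^2$ and $L_2^2$, where $L_1,L_2$ are independent linear forms.

\smallskip
{\bf Case II: $z$ and $z'$ are proportional.} Their direction is then rational. So $U$ is spanned by $L_1^2$ and $L_1L_2$, where $L_1,L_2$ form a basis of the integer linear forms.
\smallskip

Put $\delta=\min\{1,(K-p)/(2p)\}$. Fix a large odd prime $q$ that splits in the number field. Then $L_1,L_2$ can be viewed as forms over the $q$-adic integers $\Z_q$ with unit determinant, and the two forms spanning $U$ lie in $\PP_2(\Z)\otimes\Z_q$. By Theorem \ref{decoupling}, we can also arrange that
\begin{equation}\label{small}
D_k(b)^K\lesssim q^{b\delta/(2p)}\qquad\text{for all }b .
\end{equation}
Since $q$ depends only on $\Phi$ and $p$, constants may now depend on it.

Consider the following conditions on $u,v\in\Z^2$:
\begin{equation}\label{uv}
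\begin{aligned}
L_1(u)L_1(v)&=L_2(u)L_2(v)=0&&\text{in Case I},\\
L_1(u)L_1(v)&=L_1(u)L_2(v)+L_2(u)L_1(v)=0&&\text{in Case II}.
\end{aligned}
\end{equation}
A solution of \eqref{system} with $r=2$ has the form
\begin{equation}\label{parallelogram}
(x_1,x_2,x_3,x_4)=(x,\ x+u+v,\ x+u,\ x+v).
\end{equation}
For such points and any quadratic form $Q$,
\begin{equation}\label{polar}
Q(x_1)+Q(x_2)-Q(x_3)-Q(x_4)=Q(u+v)-Q(u)-Q(v).
\end{equation}
So every solution satisfies \eqref{uv}. If $u$ and $v$ are both non-zero, it follows that both lie on the union of the two lines $L_1=0$ and $L_2=0$. In Case II, both lie on $L_1=0$.

For adapted functions, the same conditions hold as congruences.

\begin{lem}\label{quadruple}
Let $R=q^b$, and let $f_1,\dots,f_4$ be adapted to cells $\tau_1,\dots,\tau_4$ of level $b$. If $\int f_1f_2\overline{f_3f_4}\,d\mu\neq0$, then there are points $x_i\in\tau_i$ of the form \eqref{parallelogram} for which \eqref{uv} holds modulo $R^2$.
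\end{lem}

\begin{proof}
The characters of $\T$ are $P\mapsto e(\xi(P))$, where $\xi$ is a linear functional that is integral on $\PP(\Z)$. There are $\xi_i$ in the Fourier support of $f_i$ with $\xi_1+\xi_2=\xi_3+\xi_4$. Since $f_i$ is adapted,
\[
\xi_i(Q)\equiv Q(c)\pmod1\qquad\text{for }Q\in\Gamma_{\tau_i},\ c\in\tau_i .
\]
Define $x_i\in\Z^2$ by $\xi_i(L)=L(x_i)$ for all linear forms $L$. Then $x_1+x_2=x_3+x_4$. The generators \eqref{generators} with $j=1$ show that $x_i\in\tau_i$. Those with $j=2$ and $c=x_i$ show that $\xi_i(Q)\equiv Q(x_i)\pmod{R^2}$ for all $Q\in\PP_2(\Z)$. Hence \eqref{polar} vanishes modulo $R^2$ for all $Q\in\PP_2(\Z)\otimes\Z_q$.
\end{proof}

\subsection{Truncation at a single scale}

Fix $N_0$. Let $W$ be the least constant in \eqref{weaktype} that is valid for all powers $N\le N_0$ of $q$, all $A$ and all $\lambda$. It is finite. We will prove that, for these $N$ and for $\lambda\ge16$,
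\begin{equation}\label{goal}
\mu\{|\Ex1_A|>\lambda N\}\lesssim\Omega,\qquad\text{where }\ \Omega=\sigma\lambda^{-p}(1+W\lambda^{-\delta}),
\end{equation}
with a constant independent of $N_0$. For $\lambda\le\lambda_0$, Plancherel's theorem bounds the left side by $\sigma\lambda^{-2}\le\lambda_0^{p-2}\sigma\lambda^{-p}$. So \eqref{goal} implies
\[
W\le\lambda_0^{p-2}+C(1+W\lambda_0^{-\delta})\qquad\text{for every }\lambda_0\ge16 .
\]
Taking $\lambda_0$ large gives $W\lesssim1$ uniformly in $N_0$, which is Proposition \ref{weak}.

To prove \eqref{goal}, let $\rho$ be the least power of $q$ with $\rho\ge\lambda^p$, and put
\[
R=\rho^2,\qquad T=\lambda^{1-1/p},\qquad f=N^{-1}\Ex1_A .
\]
By \eqref{small}, $D_k(b)^K\lesssim\lambda^\delta$ whenever $q^b\le R$. If $N\le R$, then \eqref{critical} gives $\|f\|_K^K\lesssim\sigma\lambda^\delta$, and \eqref{goal} follows because $\delta\le K-p$.

Assume from now on that $N>R$. Let $\tau$ run over the residue classes modulo $R$, and set
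\[
f_\tau=\frac RN\,\Ex1_{A\cap\tau},\qquad\sigma_\tau=\frac{R^2}{N^2}|A\cap\tau| .
\]
Thus $f=R^{-1}\sum_\tau f_\tau$ and $\E_\tau\sigma_\tau=\sigma$. We can write $A\cap\tau=c+RA'$ with $A'\subset[N/R]^2$. Since the maps $\phi_{c,b}$ preserve $\mu$, the definition of $W$ gives
\[
\mu\{|f_\tau|>h\}\le W\sigma_\tau h^{-p}\qquad\text{for all }h>0 .
\]
Put $f^\flat_\tau=f_\tau1_{\{|f_\tau|\le T\}}$ and $f_\tau^\sharp=f_\tau-f^\flat_\tau$. Both are adapted to $\tau$. Integrating the last bound, we obtain
\begin{equation}\label{pieces}
\begin{split}
\|f_\tau^\flat\|_K^K&\lesssim W\sigma_\tau T^{K-p}\le W\sigma_\tau\lambda^{K-p-2\delta},\\
\|f^\sharp_\tau\|_2^2&\lesssim W\sigma_\tau T^{2-p}\le W\sigma_\tau\lambda^{3-p}.
\end{split}
\end{equation}
By \eqref{dec} and Chebyshev's inequality, every collection $\mathcal C$ of classes satisfies
\begin{equation}\label{low}
\mu\Big\{\Big|R^{-1}\sum_{\tau\in\mathcal C}f_\tau^\flat\Big|>\frac\lambda8\Big\}\lesssim W\lambda^{-p-\delta}R^{-2}\sum_{\tau\in\mathcal C}\sigma_\tau .
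\end{equation}
Write $f^\sharp=R^{-1}\sum_\tau f^\sharp_\tau$. Using \eqref{low} with all classes, we reduce \eqref{goal} to
\begin{equation}\label{high}
\mu\{|f^\sharp|>\lambda/2\}\lesssim\Omega .
\end{equation}
In both cases this will come from the following estimate.

\begin{lem}\label{square}
The function $\Sigma^\sharp=\E_\tau|f_\tau^\sharp|^2$ satisfies $\lambda^{-4}\|\Sigma^\sharp\|_2^2\lesssim\Omega$.
\end{lem}

\begin{proof}
Let $\Sigma=\E_\tau|f_\tau|^2$. Then
\[
\Sigma(P)-\sigma=N^{-2}\sum_{\substack{x,x'\in A,\ x\neq x'\\ x\equiv x'\ (\mathrm{mod}\ R)}}e(P(x)-P(x')).
\]
So $N^4\|\Sigma-\sigma\|_2^2$ counts the solutions \eqref{parallelogram} of \eqref{system} in $A$ with $u\in R\Z^2\setminus\{0\}$. There are $|A|$ choices for $x$. If $v=0$, there are $O(N^2/R^2)$ choices for $u$. Otherwise $u$ and $v$ lie on two fixed lines, which leaves $O(N/R)$ choices for $u$ and $O(N)$ for $v$. Hence
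\[
\|\Sigma-\sigma\|_2^2\lesssim\sigma/R .
\]
We have $\Sigma^\sharp\le\Sigma$ everywhere, and $\Sigma\le2(\Sigma-\sigma)$ wherever $\Sigma>2$. Therefore
\[
(\Sigma^\sharp)^2\le2\Sigma^\sharp+4(\Sigma-\sigma)^2 .
\]
By \eqref{pieces}, $\|\Sigma^\sharp\|_2^2\lesssim W\sigma\lambda^{3-p}+\sigma/R$. The lemma follows, as $\delta\le1$ and $R\ge\lambda^p$.
\end{proof}

\subsection{Proof of Proposition \ref{weak}: Case I}

We use the $L^4$ argument of Fefferman and C\'ordoba; see \cite{Cor}. Expand $\|f^\sharp\|_4^4$, and consider a non-zero term, indexed by $\tau_1,\dots,\tau_4$. By Lemma \ref{quadruple}, for each $i\in\{1,2\}$ the modulus $R$ divides $L_i(u)$ or $L_i(v)$. So
\[
\{L_i(\tau_1),L_i(\tau_2)\}=\{L_i(\tau_3),L_i(\tau_4)\}\quad\text{in }\Z/R\Z,\qquad i=1,2 .
\]
Each of the pairs $(\tau_1,\tau_2)$ and $(\tau_3,\tau_4)$ thus determines the other up to four choices. By the Cauchy-Schwarz inequality,
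\[
\|f^\sharp\|_4^4\le4R^{-4}\sum_{\tau_1,\tau_2}\|f^\sharp_{\tau_1}f^\sharp_{\tau_2}\|_2^2=4\|\Sigma^\sharp\|_2^2 .
\]
Now \eqref{high} follows from Lemma \ref{square}. \qed

\subsection{Proof of Proposition \ref{weak}: Case II}

The preceding argument fails along the lines on which $L_1$ is constant. We will show that no single strip of such lines contributes much, so that only interactions between different strips matter.

For functions $g_j$ on $\T$, put $X=\sum_{j\neq j'}g_jg_{j'}$ and $Y=\sum_{j\ne j'}|g_jg_{j'}|^2$. We claim that for $h>0$,
\begin{equation}\label{broad}
\mu\Big\{\Big|\sum_jg_j\Big|>2h,\ \ \max_j|g_j|\le h\Big\}\le h^{-4}\int(|X|^2+Y)\,d\mu .
\end{equation}
Indeed, on this set $\zeta=\sum|g_j|^2$ satisfies $\zeta^2\le h^2\zeta+Y$, so $\zeta\le h^2+Y^{1/2}$. Also $4h^2<\zeta+|X|$. Hence $|X|+Y^{1/2}>3h^2$, and \eqref{broad} follows.

For $j\in\Z/\rho\Z$, let $\Pi_j=\{x\in\Z^2:L_1(x)\equiv j\pmod\rho\}$ and
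\[
G_j=R^{-1}\sum_{\tau\subset\Pi_j}f_\tau=N^{-1}\Ex1_{A\cap\Pi_j}.
\]
Define $G_j^\flat$ and $G_j^\sharp$ in the same way from $f_\tau^\flat$ and $f^\sharp_\tau$.

First fix $j$, and split $G_j$ according to the exact value of $L_1(x)$. A line contains at most $N$ points of $[N]^2$, so each part is bounded by one. Apply \eqref{broad} to these parts with $h=1$. The integrals on the right count solutions \eqref{parallelogram} in $A\cap\Pi_j$ with $L_1(x_1)\neq L_1(x_2)$, that is, with $L_1(u+v)\ne0$. For these, \eqref{uv} forces $u=0$ or $v=0$. So
\[
\mu\{|G_j|>2\}\le3N^{-4}|A\cap\Pi_j|^2 .
\]
Since $|A\cap\Pi_j|\le N^2/\rho$, the sum of these measures over $j$ is at most $3\sigma/\rho\le3\Omega$. By \eqref{low}, we also have $\sum_j\mu\{|G_j^\flat|>\lambda/8\}\lesssim\Omega$. Thus, outside a set of measure $O(\Omega)$,
\[
\max_j|G^\sharp_j|\le2+\lambda/8\le\lambda/4 .
\]

Now apply \eqref{broad} to $f^\sharp=\sum_jG_j^\sharp$ with $h=\lambda/4$. Expand the integrals on the right into terms indexed by $\tau_1,\dots,\tau_4$, where $\tau_1$ and $\tau_2$ lie in different strips. For a non-zero term, take $u,v$ from Lemma \ref{quadruple}. Then $\rho\nmid L_1(u+v)$, and by symmetry we may suppose that $\rho\nmid L_1(v)$. As $R^2=\rho^4$, the first congruence gives $\rho^3\mid L_1(u)$. The second then gives $\rho^3\mid L_2(u)L_1(v)$, so $\rho^2\mid L_2(u)$. Hence $u\equiv0\pmod R$, and $\{\tau_1,\tau_2\}=\{\tau_3,\tau_4\}$. Therefore
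\[
\int(|X|^2+Y)\,d\mu\le3\|\Sigma^\sharp\|_2^2,
\]
and \eqref{high} follows from Lemma \ref{square}. \qed

\section{Above the critical exponent}

It remains to prove Theorem \ref{main}(ii). Put $F=\Ex1_{[N]^2}$ and $p=2r>K$. Choose a basis $Q_1,\dots,Q_n$ of $\PP(\Z)$ consisting of forms, of degrees $k_1,\dots,k_n$, and write $P=\sum\alpha_iQ_i$. For $Z\ge1$, let $\mathfrak M(Z)\subset\T$ be the union of the boxes
\[
\alpha_i=\frac{a_i}{d}+\beta_iN^{-k_i},\qquad|\beta_i|\le Z,
\]
over $1\le d\le Z$ and $a\in(\Z/d\Z)^n$ with $\gcd(d,a)=1$.

We quote the following Weyl estimate from \cite[Theorem 1.3]{PPW}. Let $\upsilon>0$ be small in terms of $k$, let $\epsilon>0$, and let $N$ be large. If a real polynomial $P$ of degree at most $k$ satisfies
\[
\Big|\sum_{x\in[N]^2}e(P(x))\Big|\ge N^{2-\upsilon+\epsilon},
\]
then there is a positive integer $d\le N^{k\upsilon}$ such that, for $1\le j\le k$, each degree $j$ coefficient of $dP$ is within $N^{k\upsilon-j}$ of an integer.

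The lattice $\PP_j(\Z)$ is a direct summand of the lattice of all integer forms of degree $j$. So each $\alpha_i$ is a fixed integer combination of the degree $k_i$ coefficients of $P$. Fix a small $\theta<1/(4n+6)$, and take $\upsilon=\theta/(2k)$ and $\epsilon=\upsilon/2$. For large $N$ we find that $|F|\le N^{2-\theta/(4k)}$ outside $\mathfrak M(N^\theta)$. Together with the case $p=K$ of Theorem \ref{restriction}, this gives, for some $\kappa\in(0,1/2]$,
\[
\int_{\T\setminus\mathfrak M(N^\theta)}|F|^p\,d\mu\lesssim N^{2p-K-\kappa}.
\]

Let $N^\theta\le Z\le4N^\theta$. The boxes in $\mathfrak M(Z)$ are disjoint, and have total measure $O(Z^{2n+1}N^{-K})$. Split the sum into classes modulo $d$ and compare each part with an integral. On each box this yields $F=N^2S(a/d)I(\beta)+O(NZ^2)$, where
\[
S(a/d)=\E_{x\in(\Z/d\Z)^2}\,e\Big(\sum_i\frac{a_i}{d}Q_i(x)\Big),\qquad I(\beta)=\int_{[0,1]^2}e\Big(\sum_i\beta_iQ_i(x)\Big)dx .
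\]
Put
\[
C(Z)=\sum_{d\le Z}\ \sum_{\gcd(d,a)=1}|S(a/d)|^p\int_{[-Z,Z]^n}|I(\beta)|^p\,d\beta .
\]
Since $|S|,|I|\le1$ and $Z^{2n+3}\lesssim N^{1/2}$, we obtain
\begin{equation}\label{asymptotic}
N^{K-2p}\int_\T|F|^p\,d\mu=C(Z)+O(N^{-\kappa})\qquad\text{for }N^\theta\le Z\le4N^\theta .
\end{equation}
For large $Z$, apply this to $Z$ and to $2Z$ with the same $N=\lfloor Z^{1/\theta}\rfloor$. It follows that $C(2Z)-C(Z)\lesssim Z^{-\kappa/\theta}$. The function $C(Z)$ is positive and non-decreasing, so it has a finite limit $C>0$, and $C-C(Z)\lesssim Z^{-\kappa/\theta}$. Substituting this into \eqref{asymptotic} gives Theorem \ref{main}(ii).

\end{document}
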